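\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities of symplectic 4-orbifolds]{Singularities of symplectic 4-orbifolds with vanishing canonical class}
\author{Claude}
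\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, singular symplectic $4$-orbifold with isolated singularities and vanishing rational canonical class has the same singularities and Betti numbers as a projective surface with numerically trivial canonical divisor. The possible global indices are exactly $1,\dots,11,13,14,17,19$. There are at most $16$ singular points, every isotropy group has order at most $1560$, and both bounds are attained. This strengthens the nonnegativity and finiteness theorems of Jo and Park and answers two of their questions. A cohomological form of the result holds without any restriction on the singular set. We also answer negatively their question on the orbifold Euler characteristic when $K^2\geq0$ and $K\cdot[\omega]\leq0$.
\end{abstract}

\maketitle

\section{Introduction}

A normal projective complex surface $S$ with quotient singularities and numerically trivial canonical divisor is a cyclic quotient of an abelian surface or of a K3 surface with rational double points. This places strong restrictions on its isotropy groups $\Gamma_x\subset\mathrm U(2)$. For example, the orbifold Euler characteristic and the global index,
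\[
\eorb(S)=e(S)-\sum_{x\in\Sing(S)}\Bigl(1-\frac1{|\Gamma_x|}\Bigr),\qquad
r(S)=\underset{x\in\Sing(S)}{\operatorname{lcm}}\,[\Gamma_x:\Gamma_x\cap\mathrm{SU}(2)],
\]
satisfy $\eorb(S)\geq0$ \cite{KT} and $r(S)\leq19$ \cite{Zhang,Blache,ETW}.

Both invariants are defined for a symplectic $4$-orbifold $X$ with isolated singularities. So is the \emph{singularity type}, the multiset of conjugacy classes of the groups $\Gamma_x\subset \mathrm U(2)$. Jo and Park recently proved the following.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{JP}}]\label{thm:JP}
Suppose that $X$ is a closed, connected symplectic $4$-orbifold, that its singularities are isolated, and that $K_X=0\in H^2(X;\QQ)$. Then $\eorb(X)\geq0$. Moreover, $r(X)$ divides $B=160{,}626{,}866{,}400$, there are at most $48$ singular points, and $|\Gamma_x|\leq120B$ for all $x$.
\end{theorem}

They ask which singularity types occur and whether $r(X)\leq19$ \cite[Questions 1.10 and 1.11]{JP}; see also \cite[Problem 1.3]{Chen20}. Our main result is that the symplectic category contains no new types.

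\begin{theorem}\label{thm:main}
Let $X$ be as in Theorem \ref{thm:JP}, with $\Sing(X)\neq\emptyset$. Then there is a normal projective surface $S$ with quotient singularities and numerically trivial canonical divisor that has the same singularity type and the same Betti numbers as $X$. In particular,
\[
\eorb(X)=\eorb(S)\geq0.
\]
\end{theorem}

Every such $S$ is itself a symplectic orbifold with vanishing rational canonical class, so the two sets of singularity types coincide. Manifolds are excluded only because of the assertion about Betti numbers, which fails for the Kodaira--Thurston manifold. Our second result gives the optimal form of the three bounds in Theorem \ref{thm:JP}.

\begin{theorem}\label{thm:sharp}
Let $X$ be as in Theorem \ref{thm:JP}. Then
\[
r(X)\in\mathcal I:=\{1,2,\dots,11,13,14,17,19\},\qquad |\Sing(X)|\leq16,\qquad |\Gamma_x|\leq1560
\]
for all $x$. Every element of $\mathcal I$ occurs, and both upper bounds are attained.
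\end{theorem}

The first step of the proof allows singular sets of dimension two. Any closed, connected symplectic $4$-orbifold with vanishing rational canonical class is the quotient of its \emph{Calabi--Yau cover} by a finite cyclic group; see Section \ref{subsec:orbifolds}.

\begin{theorem}\label{thm:lattice}
Let $X$ be a closed, connected symplectic $4$-orbifold with arbitrary singular set and $K_X=0\in H^2(X;\QQ)$. Write $X=Y/G$, where $Y$ is the Calabi--Yau cover. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item $Y$ is a manifold and $e(Y)=0$.
\item There is a normal projective $\mathrm{K3}$ surface $Y'$ with an action of $G$ that is faithful on the holomorphic $2$-form. The intersection lattices of the minimal resolutions of $Y$ and $Y'$ are related by a $G$-equivariant isometry matching the exceptional curves.
\end{enumerate}
In particular, $\eorb(X)\geq0$, where $\eorb$ is Satake's orbifold Euler characteristic.
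\end{theorem}

The last inequality can also be obtained by applying Theorem \ref{thm:JP} to $Y$; the new content is (b). Jo and Park further ask whether $\eorb(X)\geq0$ holds, for isolated singularities, whenever $K_X^2\geq0$ and $K_X\cdot[\omega]\leq0$ \cite[Question 1.4]{JP}. This fails already for projective surfaces.

\begin{proposition}\label{prop:example}
For every $s\geq13$ there is a normal projective surface $S$ with cyclic quotient singularities and an orbifold K\"ahler form $\omega$ such that
\[
K_S^2>0,\qquad K_S\cdot[\omega]<0,\qquad \eorb(S)=2+\frac1{3s}-\frac s6<0.
\]
\end{proposition}

Besides \cite{JP}, the closest earlier work is that of Chen \cite{Chen20}, who constructed the Calabi--Yau cover, settled the case in which it has positive first Betti number, and constrained the singular set using the deck action and Seiberg--Witten theory. Chen--Kwasik \cite{CK} compared fixed-point sets of symplectic and holomorphic actions on homotopy K3 surfaces when the quotient has $b_2^+=3$. Baraglia \cite{Baraglia} studies actions of prime order on K3 surfaces that preserve an almost complex structure. Counting fixed points by the Lefschetz formulas and following weights along chains of rational curves are standard techniques for holomorphic automorphisms \cite{AST,AS}. For projective surfaces, the set $\mathcal I$ is implicit in the classification of Brandhorst--Hofmann \cite{BH}, which we do not use.

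\subsection*{Outline of the proofs}
In the main case, the resolution $M$ of $Y$ is a homology K3 surface. By the Torelli theorem, the only obstruction to Theorem \ref{thm:lattice}(b) is a non-exceptional class of square $-2$ orthogonal to all admissible periods and polarizations. A lemma on root systems shows that such a class can be chosen with nontrivial stabilizer, and equivariant wall crossing then excludes it.

For Theorem \ref{thm:main}, we must also show that the action on cohomology determines the local groups. The Lefschetz formulas determine the number of fixed points with given weights, and they force $|G|\in\mathcal I$. They do not determine how the fixed points are distributed among the exceptional spheres. For this we represent all simple roots of an invariant lattice by pseudoholomorphic spheres, and recover the rotation number of each sphere from their intersection numbers. Theorem \ref{thm:sharp} follows from the fixed-point counts and explicit examples.

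\vspace{2mm}
We do not prove that $X$ and $S$ are diffeomorphic. That would settle the question, raised in \cite[Problem 1.3(2)]{Chen20}, of whether $X$ admits a complex structure. Also, $-K_S$ is not nef in Proposition \ref{prop:example}, which leaves the following question.

\begin{question}
Is $\eorb(X)\geq0$ for every closed symplectic $4$-orbifold with $K_X=-[\omega]$?
\end{question}

Section \ref{sec:preliminaries} contains the background and the lemma on root systems. Theorems \ref{thm:lattice} and \ref{thm:main} are proved in Sections \ref{sec:lattice} and \ref{sec:main}. Theorem \ref{thm:sharp} and Proposition \ref{prop:example} are proved in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lattices}
A \emph{root} is a vector of square $-2$, root lattices are negative definite, and $U$ is the hyperbolic plane. For an even lattice $L$, let $q_L$ be the discriminant form and $\ell(L)$ the minimal number of generators of $L^*/L$. We use two results of Nikulin \cite[Corollaries 1.10.2 and 1.13.3]{Nikulin79}. An even lattice with prescribed signature and discriminant form exists if the two signatures agree modulo $8$ and the rank exceeds the number of generators. An indefinite even lattice $L$ is determined by its signature and $q_L$ if $\rank L\geq\ell(L)+2$. We also recall that, for an odd prime $p$, a discriminant form on $(\ZZ/p)^a$ is determined by its signature modulo $8$.

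Let $L$ be even and \emph{hyperbolic}, that is, of signature $(1,\rank L-1)$. The hyperplanes orthogonal to roots are locally finite in the positive cone, and the reflection group $W(L)$ permutes the resulting chambers simply transitively. Fix a chamber, with set of simple roots $\Delta$. The following facts are standard \cite{Vinberg,Bourbaki}.
\begin{itemize}[leftmargin=2em]
\item Every positive root is a nonnegative integral combination of $\Delta$.
\item If $v$ is in the closed chamber and $v^2>0$, then the roots orthogonal to $v$ form a finite root system with base $\Delta\cap v^\perp$.
\item Two elements of $\Delta$ are $W(L)$-conjugate if and only if they are joined by a sequence in $\Delta$ whose consecutive terms have product $1$.
\end{itemize}

\begin{lemma}\label{lem:nikulin}
Let $L$ be an even hyperbolic lattice whose discriminant group is a $p$-group.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
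\item A root lattice $Q$ with $p\nmid\det Q$ embeds in $L$ if $\rank L>\rank Q+\max\{\ell(L),\ell(Q)\}$.
\item If $p$ is odd and $1\leq\ell(L)\leq\rank L-3$, then $\mathrm O(L)$ is transitive on the roots of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There is an even hyperbolic lattice of rank $\rank L-\rank Q$ with discriminant form $q_L\oplus(-q_Q)$. Gluing it to $Q$ gives a lattice with the invariants of $L$, hence isomorphic to $L$.

(b) Let $\delta$ be a root. Since $\det L$ is odd, $\ZZ\delta\oplus\delta^\perp$ has index $2$ in $L$, and $\delta^\perp$ has discriminant form $q_L\oplus\langle1/2\rangle$. Thus $\delta^\perp$ is independent of $\delta$ up to isometry. Its discriminant group has just one element of order $2$, so any isometry between two such complements extends to $L$.
\end{proof}

The next lemma produces roots with nontrivial stabilizer. For $\Phi_0=\emptyset$ it is related to the comparison in \cite{RLYG} between automorphisms acting freely on roots and Springer's regular elements.

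\begin{lemma}\label{lem:roots}
Let $\Phi$ be a finite $\mathrm{ADE}$ root system spanning a real vector space $E$. Let $E_0\subsetneq E$ be spanned by roots, and put $\Phi_0=\Phi\cap E_0$. Let a finite cyclic group $G$ act on $\Phi$ by isometries, preserving a base of $\Phi_0$. If no faithful character of $G$ occurs in $E_0^\perp\otimes\CC$, then some root in $\Phi-\Phi_0$ is fixed by a subgroup of prime order.
\end{lemma}
\begin{proof}
Write $(u,v)=-u\cdot v$, and let $\Psi$ be the set of nonzero projections of roots to $E_0^\perp$. We first recall two facts due to Kostant \cite{Kostant}:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $u,v\in\Psi$ and $(u,v)>0$, then $u-v\in\Psi\cup\{0\}$;
\item the roots projecting to a given $u\in\Psi$ form one orbit of the Weyl group $W(\Phi_0)$.
\end{enumerate}
Indeed, if $\alpha,\beta\in\Phi$ project to $u,v$, then the average of $(\alpha,w\beta)$ over $w\in W(\Phi_0)$ is $(u,v)$. If this is positive, some $\alpha-w\beta$ is zero or a root, which gives (i). When $u=v$, such a root lies in $\Phi_0$ and its reflection exchanges $\alpha$ and $w\beta$, which gives (ii). By (ii), the stabilizer of $u$ in $G$ fixes the unique $\Phi_0$-dominant root over $u$. It therefore suffices to show that $G$ does not act freely on $\Psi$. Suppose that it does.

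For each prime $p$ dividing $|G|$, let $C_p$ be the subgroup of order $p$ and $e_p$ its averaging operator. Choose a maximal set $P$ of such primes for which
\[
\Psi_P:=\{u\in\Psi: e_pu=0\text{ for all }p\in P\}
\]
is nonempty. This set is invariant under $G$ and $-1$, and it satisfies (i). Let $q\notin P$ be a prime dividing $|G|$, and let $1\neq a\in C_q$. We claim that
\begin{equation}\label{eq:orthogonal}
(u,au)=0\quad\text{for all }u\in\Psi_P.
\end{equation}
If $(u,au)>0$, then $u-au\in\Psi_{P\cup\{q\}}$, contrary to maximality. Hence $(u,bu)\leq0$ for all $1\neq b\in C_q$. If $(u,au)<0$, then the sums $s_j=u+au+\dots+a^ju$ satisfy $(s_j,a^{j+1}u)<0$ for $j\leq q-2$. By (i) and induction, $s_{q-1}\in\Psi_P\cup\{0\}$. This vector is $C_q$-invariant, so it vanishes, and $u\in\Psi_{P\cup\{q\}}$. This contradiction proves \eqref{eq:orthogonal}.

Call two elements of $\Psi_P$ \emph{linked} if they are joined by a sequence in $\Psi_P$ whose consecutive terms are not orthogonal. Take a shortest such sequence $u_0,\dots,u_j$, $j\geq1$, and change signs so that consecutive products are negative. By (i), every sum of consecutive terms lies in $\Psi_P\cup\{0\}$. By \eqref{eq:orthogonal}, these sums are isotropic for the symmetric form $B_a(u,v)=(u,av)+(au,v)$. Applying this to the full sum, and to the sums omitting one or both ends, gives $B_a(u_0,u_j)=0$. On the other hand, $B_a(u,au)=(u,a^2u)+(u,u)>0$. Thus $u$ and $au$ are never linked.

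It follows that $C=\prod_{q\notin P}C_q$ permutes the linkage classes freely. The $C$-translates of any $u\in\Psi_P$ are therefore pairwise orthogonal, so $\prod_{q\notin P}(1-e_q)u\neq0$. This vector is killed by every $e_p$. Hence it lies in the sum of the eigenspaces of the faithful characters, contrary to the hypothesis.
\end{proof}

\subsection{Symplectic 4-orbifolds}\label{subsec:orbifolds}
All orbifolds are effective, and cohomology refers to the underlying space. Let $X$ be a closed, connected symplectic $4$-orbifold with $K_X=0\in H^2(X;\QQ)$. Its canonical orbifold line bundle then has finite order $m$. As in \cite[Theorem 1.1]{Chen20}, the $m$-th roots of a trivialization of the $m$-th power form a connected orbifold covering $(Y,\omega)$ of $X$, the \emph{Calabi--Yau cover}. Its deck group $G$ is cyclic of order $m$. The tautological section identifies the canonical bundle of $Y$ equivariantly with $Y\times\CC_{\chi^{-1}}$, for a faithful character $\chi$ of $G$. In particular, the isotropy groups of $Y$ lie in $\mathrm{SU}(2)$. So $Y$ has only rational double points, whatever the singular set of $X$.

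Let $\rho:M\to Y$ be the equivariant minimal symplectic resolution \cite[Theorem 1.5]{Chen18}. It carries $G$-invariant symplectic forms $\omega_\epsilon$, for small $\epsilon>0$, which are K\"ahler near the exceptional spheres and agree with $\rho^*\omega$ outside a fixed small neighborhood of them. They satisfy $[\omega_\epsilon]\to\rho^*[\omega]$; see \cite[Section 2.2]{JP2}. The local resolutions are crepant, so $K_M\cong M\times\CC_{\chi^{-1}}$.

\begin{theorem}[{\cite{Bauer,Li}; see \cite[Section 2]{Chen20}}]\label{thm:bauer}
A closed, connected symplectic $4$-manifold with trivial canonical bundle has $b_2^+\leq3$ and $b_2^-\leq19$. Either it has the integral homology and intersection lattice of a $\mathrm{K3}$ surface, or it has $b_1>0$ and $e=0$.
\end{theorem}

If $b_1(M)>0$, then $Y=M$, since an exceptional sphere would lift to $20$ disjoint $(-2)$-spheres in a cyclic cover of degree $20$. For this case we use the following result.

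\begin{theorem}[{\cite[Lemma 2.1 and Theorem 1.2]{Chen20}}]\label{thm:torus}
Suppose that $X$ is singular, its singularities are isolated, and $b_1(M)>0$. Then $b_1(X)=0$, and $X$ has either nine singular points, all of type $\frac13(1,1)$, or five, all of type $\frac15(1,2)$.
\end{theorem}

\subsection{K3 surfaces and cyclic actions}
Let $\Lambda$ be the K3 lattice. A \emph{period} is a vector $\Omega\in\Lambda_\CC$ with $\Omega^2=0$ and $\Omega\cdot\bar\Omega>0$.

\begin{theorem}[{\cite[Chapter VIII]{BHPV}}]\label{thm:torelli}
Let $\Omega$ be a period, and let $\kappa\in\Lambda_\RR$ satisfy $\kappa^2>0$ and $\kappa\cdot\Omega=0$. If no root is orthogonal to both, then there is a marked $\mathrm{K3}$ surface with period $\Omega$ and K\"ahler class $\kappa$. Every isometry preserving $\CC\Omega$ and $\kappa$ is induced by a unique automorphism. The smooth rational curves correspond to the simple roots of $\Lambda\cap\Omega^\perp$ for the chamber determined by $\kappa$.
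\end{theorem}

Let a finite group $G$ act effectively on a closed symplectic $4$-manifold $(M,\omega)$, preserving $\omega$ and a compatible almost complex structure $J$. For an equivariant line bundle $E$, let $\ind(E)$ be the index of the $E$-twisted Dolbeault--Dirac operator, a virtual representation of $G$. Let $I$ be the index for the trivial bundle. Comparing symbols with the anti-self-duality complex gives
\begin{equation}\label{eq:real}
I+\bar I=(H^0-H^1+H^+)\otimes\CC,
\end{equation}
and the same identity holds on orbifolds. Call $E$ \emph{solvable} if Taubes's perturbed Seiberg--Witten equations for $E$ have $G$-invariant solutions for arbitrarily large values of the parameter.

\begin{theorem}[{\cite{Taubes95,Taubes96,KM}, \cite[Section 2]{Chen06}}]\label{thm:SW}
Suppose that $b_1(M)=0$.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item If $E$ is solvable, then $c_1(E)$ is dual to a $G$-invariant sum of $J$-holomorphic curves with positive multiplicities. If moreover $c_1(E)\cdot[\omega]=0$, then $E$ is equivariantly trivial.
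\item If $b_2^+(M/G)>1$, then $K_M$ is solvable.
\item If $b_2^+(M/G)=1$ and the trivial character has multiplicity $d>0$ in $\ind(E)$, then $E$ or $K_M\otimes E^{-1}$ is solvable.
\end{enumerate}
\end{theorem}

Part (a) is Taubes's analysis applied to invariant solutions, and (b) is \cite[Theorem 2.2(1)]{Chen06} for the orbifold $M/G$. Part (c) is wall crossing on $M/G$: a generic path between the two chambers meets one reducible solution, with link $\mathbb{CP}^{d-1}$, so the two invariants differ by $\pm1$.

We call $(M,\omega,G,\chi)$ a \emph{$\mathrm{K3}$ action} if $M$ is an integral homology K3 surface, $G\neq1$ is cyclic, $\chi$ is a faithful character, and $K_M\cong M\times\CC_{\chi^{-1}}$ equivariantly. We then identify $H^2(M;\ZZ)$ with $\Lambda$. The restriction to a nontrivial subgroup is again a K3 action.

\begin{proposition}\label{prop:SW}
For a $\mathrm{K3}$ action, $I=1+\chi$ and $H^+\otimes\CC=1+\chi+\chi^{-1}$. If $\delta\in\Lambda$ is a $G$-invariant root, then $\delta$ or $-\delta$ is dual to a $G$-invariant sum of $J$-holomorphic curves. In particular, $\delta\cdot[\omega]\neq0$.
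\end{proposition}
\begin{proof}
Since $b_1(M)=0$, the bundle $M\times\CC_\psi$ is equivariantly trivial only for $\psi=1$. Parts (a) and (b) of Theorem \ref{thm:SW} therefore give $b_2^+(M/G)=1$. By \eqref{eq:real}, the trivial character has multiplicity $1$ in $I$. So does $\chi$, by Serre duality $\chi^{-1}I=\bar I$. Parts (a) and (c), applied to the bundles $M\times\CC_\psi$, show that no other character has positive multiplicity. As $\dim I=2$, we get $I=1+\chi$, and \eqref{eq:real} gives $H^+$.

Since $H^1(M;\ZZ)=0$ and $H^3(G;\ZZ)=0$, an invariant root $\delta$ is the Chern class of an equivariant line bundle $E$. We have $\dim\ind(E)=2+\delta^2/2=1$, so part (c) applies after twisting $E$ by a character.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}\label{sec:lattice}

We use the notation of Section \ref{subsec:orbifolds}. If $b_1(M)>0$, then (a) holds and $\eorb(X)=0$. We therefore assume that $M$ is a homology K3 surface. Let $R\subset\Lambda$ be the lattice spanned by the exceptional spheres.

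\begin{lemma}\label{lem:saturated}
Every root in $\Lambda\cap R_\QQ$ lies in $R$.
\end{lemma}
\begin{proof}
Let $\delta\in\Lambda\cap R_\QQ$ with $\delta\notin R$. Its restriction to the smooth locus of $Y$ is a nonzero torsion class. This defines a flat orbifold line bundle on $Y$ with holonomy $\psi\neq1$ of finite order. Let $Y_1\to Y$ be the associated cyclic orbifold covering. Theorem \ref{thm:bauer}, applied to the resolution of $Y_1$, gives $b_2^+(Y_1)=3=b_2^+(Y)$. Hence $\psi$ does not occur in $H^0(Y_1)$ or $H^+(Y_1)$. By \eqref{eq:real}, the indices $n_\psi$ of the twisted Dolbeault--Dirac operators on $Y$ satisfy $n_\psi+n_{\bar\psi}\leq0$. The untwisted index is $2$, so Kawasaki's formula \cite{Kawasaki} gives
\[
n_\psi=n_{\bar\psi}=2-\frac12\sum_{y\in\Sing(Y)}\mu_y,\qquad
\mu_y:=\frac2{|\Gamma_y|}\sum_{1\neq\gamma\in\Gamma_y}\frac{1-\psi(\gamma)}{2-\tr\gamma}.
\]
Let $R_y$ be the summand of $R$ over $y$ and $\delta_y\in R_y^*$ the component of $\delta$. The class of $\delta_y$ in $R_y^*/R_y$ corresponds to $\psi|_{\Gamma_y}$. For a nonzero class, evaluating the sum gives $\mu_y=i(n-i)/n$ for the $i$-th class of $A_{n-1}$, $\mu_y=1$ or $n/4$ for the vector or spinor classes of $D_n$, $\mu_y=4/3$ for $E_6$, and $\mu_y=3/2$ for $E_7$. In each case $\mu_y$ is the minimum of $-v^2$ on $\delta_y+R_y$. Therefore $-\delta^2\geq\sum\mu_y\geq4$.
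\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Put $V=R^\perp\otimes\RR=\rho^*H^2(Y;\RR)$ and $w=\rho^*[\omega]$. By perturbing $\omega$ invariantly, away from the singular points, we can move $w$ in an open subset of $V^G$.

If $G=1$, take $w$ rational, and take a generic period $\Omega$ in $V_\CC\cap w^\perp$. If $G\neq1$, take $w$ generic in $V^G$, and take a generic period $\Omega$ in the $\chi^{-1}$-eigenspace of $V_\CC$. Such periods exist by Proposition \ref{prop:SW}, because $R$ is negative definite. Here a vector is generic in a subspace if every element of $\Lambda$ orthogonal to it is orthogonal to the whole subspace. The roots orthogonal to $w$ and $\Omega$ form a finite $G$-invariant root system $\Phi$.

We claim that $\Phi$ is the root system of $R$. For $G=1$ this is Lemma \ref{lem:saturated}. Suppose that $G\neq1$ and that the claim fails. By Lemma \ref{lem:saturated}, $\Phi\not\subset R_\RR$. The projections of $\Phi$ to $V$ are rational vectors orthogonal to the $\chi^{-1}$-eigenspace. By Galois conjugation, their span contains no faithful character. Lemma \ref{lem:roots} gives a root $\delta\in\Phi$ that is fixed by a subgroup $H$ of prime order and has nonzero projection $u\in V^H$. Note that $\delta\cdot w=0$ and $\delta\cdot u=u^2<0$.

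Represent $u$ by an $H$-invariant closed form $\beta$ that vanishes on the fixed neighborhood of the exceptional set. There is $s_0>0$, independent of $\epsilon$, such that $\omega_\epsilon+s\beta$ is symplectic for $|s|\leq s_0$. Each of these forms defines a K3 action of $H$. Since $\delta\cdot[\omega_\epsilon]\to0$, for small $\epsilon$ there is such an $s$ with $\delta\cdot[\omega_\epsilon+s\beta]=0$. This contradicts Proposition \ref{prop:SW} and proves the claim.

The lattice $\Lambda\cap\Omega^\perp$ is hyperbolic, and its real span contains $w$ and $\kappa:=[\omega_\epsilon]$. The class $\kappa$ is positive on the exceptional spheres. By the claim and local finiteness, for small $\epsilon$ it lies in a chamber whose closure contains $w$, and the exceptional classes are simple roots for this chamber. Theorem \ref{thm:torelli} now gives a projective K3 surface $M'$ with K\"ahler class $\kappa$, on which $G$ acts with the given action on $\Lambda$. The exceptional classes are represented on $M'$ by smooth rational curves, and contracting them gives $Y'$. Finally, $|G|\,\eorb(X)=\eorb(Y)=\eorb(Y')$, which is nonnegative by \cite[Corollary 10]{KT}.
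\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Fixed points}
Consider a K3 action. In this section, $g$ always denotes the generator of a subgroup of order $n>1$ with $\chi(g)=\zeta:=e^{2\pi i/n}$. At a fixed point its eigenvalues are $\zeta^j$ and $\zeta^{1-j}$; we call $j$ and $1-j\in\ZZ/n$ the \emph{weights}. The Lefschetz number of the Dolbeault--Dirac operator is $1+\zeta$ by Proposition \ref{prop:SW}. Hence $G$ has a fixed point unless it is generated by a free involution.

We say that the action has \emph{genus zero} if $G$ has a fixed point and every surface fixed pointwise by a nontrivial element is a sphere.

\begin{lemma}\label{lem:prime}
Suppose that the action has genus zero, and let $h\in G$ have prime order $p$. Then there is an integer $a$ with $1\leq a\leq22/p$ such that $\Lambda^h$ is hyperbolic of rank $22-(p-1)a$, with discriminant group $(\ZZ/p)^a$, and $e(M^h)=24-pa$. Moreover, every $\mathrm{K3}$ action of $G$ with the same representation on $\Lambda$ has genus zero.
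\end{lemma}
\begin{proof}
Over the $p$-adic integers, the $\langle h\rangle$-module $\Lambda$ is a sum of trivial, cyclotomic and regular modules. If $M^h\neq\emptyset$, the number of cyclotomic summands is $b_1(M^h)$ by \cite[Proposition 2.4]{Edmonds}, whose proof needs only $H_1(M;\ZZ)=0$. In genus zero there are thus $a$ regular summands, $22-pa$ trivial ones, and no others. This gives the rank, the discriminant group and the topological Lefschetz number. Proposition \ref{prop:SW} gives the signature and $a\geq1$. In a second action with the same representation, every such $h$ has a fixed point since $24-pa>0$, and the same formula shows that its fixed set has $b_1=0$.
\end{proof}

For an action of genus zero, let $k=k(g)$ be the number of spheres fixed pointwise by $g$. Let $N_j=N_j(g)$ be the number of occurrences of $j$ as a weight, where each fixed sphere counts as two points with weights $(0,1)$. Then
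\begin{equation}\label{eq:counts}
N_0=N_1=2k,\qquad N_j=N_{1-j},\qquad \sum_jN_j=2e(M^g).
\end{equation}
Put $c_j=N_j-N_{-j}$, so that $N_{j+1}=N_j-c_j$.

\begin{lemma}\label{lem:weights}
For an action of genus zero, $c_j=0$ unless $j$ is a unit modulo $n$, and for $n\geq3$,
\begin{equation}\label{eq:cot}
\sum_{0<j<n/2,\ \gcd(j,n)=1}c_j\cot\frac{\pi j}n=-4\sin\frac{2\pi}n.
\end{equation}
The numbers $N_j$ are determined by $n$ and the trace of $g$ on $\Lambda$.
\end{lemma}
\begin{proof}
Let $j\neq0$ be a weight with $d=\gcd(j,n)>1$. The corresponding eigenline is tangent to a sphere fixed by $g^{n/d}$. The element $g$ rotates this sphere, and the tangent weight at the other pole is $-j$. Hence $c_j=0$.

Multiply the holomorphic Lefschetz formula by $1-\zeta^{-1}$. An isolated fixed point contributes
\[
\frac{1-\zeta^{-1}}{(1-\zeta^{-j})(1-\zeta^{j-1})}=\frac1{2i}\Bigl(\cot\frac{\pi j}n+\cot\frac{\pi(1-j)}n\Bigr).
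\]
A fixed sphere has square $-2$ and contributes $(1+\zeta^{-1})/(1-\zeta^{-1})=\frac1{i}\cot\frac\pi n$. The total is $(1+\zeta)(1-\zeta^{-1})=2i\sin\frac{2\pi}n$, which gives \eqref{eq:cot}. The cotangents in \eqref{eq:cot} are linearly independent over $\QQ$ \cite{Okada}. So the $c_j$ depend only on $n$, and \eqref{eq:counts} determines the $N_j$ from $e(M^g)=2+\tr(g|\Lambda)$.
\end{proof}

The unique rational solutions of \eqref{eq:cot} that we need are listed below, in increasing order of $j$. Each can be checked by substitution.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l||c|l}
n&(c_j)&n&(c_j)\\ \hline
3&(-6)&12&\frac12(-1,-1)\\
4&(-4)&15&\frac12(-1,1,-1,1)\\
5&(-3,1)&16&\frac12(-1,1,1,-1)\\
7&(-2,1,1)&18&\frac13(-1,1,2)\\
8&(-1,-1)&20&\frac12(0,-1,-1,0)\\
9&(-1,0,1)&21&\frac14(-1,-1,3,1,-1,1)\\
11&(-1,1,0,-1,1)&22&\frac13(-1,2,-1,1,-1)
\end{array}
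\end{equation}
For $n=p\in\{3,5,7,11\}$ we obtain $e(M^g)=3k+3$, $5k+4$, $7k+3$, $11k+2$, respectively. For $n=2$ we have $e(M^g)=2k$. In the notation of Lemma \ref{lem:prime},
\begin{equation}\label{eq:k}
k(h)=12-a\quad(p=2),\qquad k(h)=\lfloor22/p\rfloor-a\quad(p=3,5,7,11).
\end{equation}

\begin{corollary}\label{cor:orders}
For an action of genus zero, $|G|\in\mathcal I$.
\end{corollary}
\begin{proof}
Put $m=|G|$. The character $\chi$ and its Galois conjugates occur in $\Lambda_\CC$. By Lemma \ref{lem:prime}, Euler's function satisfies $\varphi(m)\leq(p-1)\lfloor22/p\rfloor$ for every prime $p\mid m$. Thus $\varphi(m)\leq20$, and $\varphi(m)\leq11,14,16$ if $m$ is divisible by $2,3,5$, respectively. The solutions outside $\mathcal I$ are $12,15,16,18,20,21,22,24,30$. Each has a divisor $n$ in the right half of \eqref{eq:table}, where the $c_j$ are not all integers.
\end{proof}

\subsection{Rotation numbers}
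Let $C$ be a $g$-invariant embedded sphere that is holomorphic for some invariant compatible almost complex structure. Its \emph{rotation number} is the pair $\pm t\in\ZZ/n$ of tangent weights at its poles, with $t=0$ if $C$ is fixed pointwise.

\begin{proposition}\label{prop:rotation}
Let $M$ and $M'$ carry $\mathrm{K3}$ actions of genus zero with the same $(G,\chi)$, the same representation on $\Lambda$, and the same symplectic class $\kappa$. If $C\subset M$ and $C'\subset M'$ are $g$-invariant spheres as above with $[C]=[C']$, then their rotation numbers agree.
\end{proposition}

The proof occupies this subsection. For $n=6,10,14$, the pair $\pm t$ is determined by its reductions modulo $2$ and $n/2$. By Corollary \ref{cor:orders}, we may thus assume that $n$ is a power of a prime $p$. Put $h=g^{n/p}$ and $L=\Lambda^h$. By Proposition \ref{prop:SW}, $\kappa$ lies in a chamber of $L$. Let $\Delta$ be its set of simple roots.

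\begin{lemma}\label{lem:curves}
There is a $g$-invariant compatible $J$ on $M$ for which $C$ is holomorphic and the irreducible $J$-holomorphic curves of negative square are embedded spheres, whose classes are exactly the elements of $\Delta$.
\end{lemma}
\begin{proof}
By adjunction, an irreducible curve of negative square is an embedded $(-2)$-sphere. Choose $J$ generic among the $g$-invariant compatible structures that agree with the given one along $C$. A sphere that is not $h$-invariant has trivial stabilizer in $\langle g\rangle$. It has a point lying neither on $C$ nor on its other translates, and near such a point $J$ can be perturbed freely. The usual transversality argument therefore applies to these spheres. Their moduli space has dimension $-2$, so none exists.

Let $\delta\in\Delta$. Proposition \ref{prop:SW} for $\langle h\rangle$ gives $\delta=\sum m_iC_i+D$. Here the $C_i$ are $h$-invariant $(-2)$-spheres, hence positive roots of $L$, and $D\in L$ is a sum of curves of nonnegative square. Thus $D$ is in the closed positive cone. Take $v$ with $v^2>0$ in the interior of the wall of the chamber defined by $\delta$. Then $v\cdot\delta=0$, while $v$ is positive on all other positive roots and on $D$ if $D\neq0$. Hence $\delta$ is the class of a single sphere. Conversely, a $(-2)$-sphere whose class is not in $\Delta$ would be a positive root having nonnegative product with all of $\Delta$, which is impossible.
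\end{proof}

Choose such structures on $M$ and $M'$, and regard each element of $\Delta$ as a sphere in both manifolds. The set $\Delta^g$ of invariant classes corresponds to the $g$-invariant spheres, and it includes the spheres fixed pointwise by $g$.

For $D\in\Delta^g$ and a fixed point $x$, let $w_x(D)$ be the normal weight of $D$ at $x$ if $x\in D$, and $0$ otherwise. This is the weight at $x$ of the equivariant line bundle dual to $D$. It is constant along fixed spheres. If $\delta\in\Delta^g$ has poles $x,y$, with tangent weight $t$ at $x$, then
\begin{equation}\label{eq:transport}
w_x(D)-w_y(D)=t\,(D\cdot\delta)\quad\text{in }\ZZ/n.
\end{equation}
Call $\delta\in\Delta^g$ \emph{pinned} if it contains fixed points $x\in M$ and $x'\in M'$ at which its tangent weights agree and $w_x=w_{x'}$ on $\Delta^g$. A pinned class has the same rotation number on both sides. A class fixed pointwise on both sides is pinned.

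\begin{lemma}\label{lem:propagate}
If $\delta$ is pinned, $\gamma\in\Delta^g$ and $\delta\cdot\gamma=1$, then $\gamma$ is pinned.
\end{lemma}
\begin{proof}
Let $t$ be the tangent weight at $x$ and $x'$, and let $y\in M$ and $y'\in M'$ be the points where $\gamma$ meets $\delta$. If $t=0$, then $w_y=w_x=w_{x'}=w_{y'}$, and $\gamma$ has tangent weight $1$ at $y$ and $y'$. If $t\neq0$, then $y$ is a pole of $\delta$, and $y=x$ if and only if $w_x(\gamma)\neq0$. So $y=x$ if and only if $y'=x'$. In either case \eqref{eq:transport} gives $w_y=w_{y'}$. The tangent weight of $\gamma$ is $1-t$ at both points if $y=x$, and $1+t$ otherwise.
\end{proof}

\begin{lemma}\label{lem:seed}
Let $Q$ be $E_6$ or $E_8$, or let $Q=D_4$ and $g=h$. If $Q$ embeds in $\Lambda^g$, then $\Delta^g$ contains a diagram of type $Q$. The branch vertex of any such diagram is fixed pointwise on both sides.
\end{lemma}
\begin{proof}
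Take a generic $v$ in the positive cone of $\Lambda^g_\RR\cap Q^\perp$. Since $\kappa\in\Lambda^g_\RR$ is on no wall, some invariant vector near $v$ lies in a chamber. The element of $W(L)$ taking that chamber to the chamber of $\kappa$ commutes with $g$. We may therefore assume that $v$ is in the closed chamber of $\kappa$.

The roots of $L$ orthogonal to $v$ form a root system $\Psi\supset Q$ whose base $\Delta\cap v^\perp$ is permuted by $g$. The invariant part of its span is $Q_\RR$, so $\Psi$ is irreducible. The roots fixed by a nontrivial diagram automorphism of an irreducible ADE system form a system of type $lA_1$, $A_2$ or $D_l$, and none of these contains $E_6$. Thus $g$ acts trivially on $\Psi$; this is automatic if $g=h$. So $\Psi$ has the rank of $Q$, and hence $\Psi=Q$. The branch vertex meets its three disjoint neighbors in three distinct fixed points, so it is fixed pointwise.
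\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rotation}]
By Lemma \ref{lem:weights}, the numbers $k$ and $N_j$ are the same for $M$ and $M'$. Let $a=\ell(L)$, as in Lemma \ref{lem:prime}.

\smallskip\noindent\emph{Case 1: $n=p$ is odd.}
Suppose first that $p\leq11$ and $k=0$. By \eqref{eq:table}, the weights that occur for $p=3,5,7,11$ are $\{2\}$, $\{2,3,4\}$, $\{2,3,5,6\}$, $\{2,5,7,10\}$, respectively. Both $t$ and $-t$ must occur, so the only possible rotation number is $\pm2$.

In the remaining cases $24-pa\geq5$, that is, $\rank L\geq a+3$. By Lemma \ref{lem:nikulin}(b), all roots of $L$ are equivalent. Up to sign, an isometry of $L$ is the product of an element of $W(L)$ and an isometry preserving $\Delta$. It therefore suffices to find one configuration in $\Delta$ whose intersection numbers force a member to be pinned. Every element of $\Delta$ is then $W(L)$-conjugate to a pinned one, and so is pinned by Lemma \ref{lem:propagate}.

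For $p\leq13$ we use a diagram $D_4$ and Lemma \ref{lem:seed}. Lemma \ref{lem:nikulin}(a) embeds $D_4$ in $L$ unless $(p,a)=(3,6)$. In that case $L\cong U(3)\oplus4A_2$ by uniqueness. With standard bases $e,f$ and $\alpha_i,\beta_i$ of the summands, the roots $e+f+\alpha_1+\dots+\alpha_4$, $\beta_1,\beta_2,\beta_3$ span $D_4$.

For $p=17,19$, uniqueness gives $L\cong U\oplus K$, where $K$ is the lattice of the linear chain $(-2,-4,-2,-2)$ or $(-2,-10)$. The root system of $K$ is $A_1+A_2$ or $A_1$. A K3 surface with Picard lattice $L$ thus has an elliptic fibration with a section and a fiber with two components. Hence there are $\sigma,C_1,C_2\in\Delta$ with
\[
C_1\cdot C_2=2,\qquad \sigma\cdot C_1=1,\qquad \sigma\cdot C_2=0.
\]
Consider any such triple, in $M$ or in $M'$. The points of $C_1\cap C_2$ are fixed. Two transverse points would have weights $(t,1-t)$ and $(-t,t-1)$, which is impossible. So there is a single point $x$ of simple tangency. Its weights are $(\alpha,2\alpha)$, where $\alpha$ is the tangent weight and $3\alpha=1$. The other poles $y_1,y_2$ have weights $(-\alpha,4\alpha)$. The sphere $\sigma$ joins $y_1$ to a fourth point $z$, with weights $(-4\alpha,7\alpha)$. All these weights are nonzero. A sphere $D\in\Delta$ passes through at most two of the four points, with distinct nonzero normal weights. Hence $0$ is the only repeated value among $w_x(D),w_{y_1}(D),w_{y_2}(D),w_z(D)$. Their differences are determined by \eqref{eq:transport}, so the values themselves are determined, and $C_1$ is pinned.

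\smallskip\noindent\emph{Case 2: $n=2$.}
We must show that the set $F\subset\Delta$ of fixed spheres is the same for $M$ and $M'$. Theorem \ref{thm:torelli}, with a generic anti-invariant period, gives a K3 surface $M_0$ with Picard lattice $L$, K\"ahler class $\kappa$, and a holomorphic involution inducing $h$. By Lemma \ref{lem:prime}, its fixed set is a set $F_0\subset\Delta$ of $k$ rational curves. By symmetry, it suffices to prove $F=F_0$. We use the same letter for a set of curves and for their sum.

Let $\pi:M_0\to Z_0$ be the quotient map, and denote images by bars. The surface $Z_0$ is smooth and rational, of Picard rank $10+k$, and $\bar F_0=-2K_{Z_0}$. We need two facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The lattice $\pi^*\Pic(Z_0)$ is generated by $\Delta-F_0$ and the classes $2D$ with $D\in F_0$. Indeed, $\Pic(Z_0)$ is generated by a negative section and the components of the reducible fibers of a ruling, and every negative curve is the image of an element of $\Delta$.
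\item If $B\subset F_0$ and $\bar B\in2\Pic(Z_0)$, then $B=\emptyset$ or $B=F_0$. Otherwise the double cover branched along $\bar B$ would induce a connected unramified double cover of $M_0$.
\end{enumerate}
Suppose $F\neq F_0$, and let $A$ and $B$ be the complements of $F\cap F_0$ in $F$ and $F_0$. Both are nonempty. For $\delta\in\Delta$ we have $F\cdot\delta=-2$ if $\delta\in F$, and $F\cdot\delta=2$ otherwise, since both poles of $\delta$ lie on $F$. The same holds for $F_0$, so $(A-B)\cdot\delta\in4\ZZ$. Now $A-B=\pi^*(\bar A-\frac12\bar B)$. By (i) and unimodularity,
\[
\bar A-\tfrac12\bar B\in2\Pic(Z_0).
\]
By (ii), $B=F_0$. Hence $\bar A$ consists of $k$ disjoint $(-1)$-curves, and $K_{Z_0}-\bar A$ is divisible by $2$. Contracting $\bar A$ gives a rational surface of Picard rank $10$ with even intersection form, which is absurd.

\smallskip\noindent\emph{Case 3: $n=4$.}
By Case 2, $h$ has the same set $F$ of fixed spheres on both sides. It remains to compare the subsets $T,T'\subset F$ fixed pointwise by $g$. Since $N_2=2k+4$, there are $k+2$ spheres in $F$ with rotation number $2$. Thus
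\begin{equation}\label{eq:four}
k(h)\geq2k+2.
\end{equation}
The pullback of the unimodular lattice $H^2(M/h;\ZZ)$ to $L$ contains the generators in (i), so it equals $\pi^*\Pic(Z_0)$. The same holds for $M'/h$. The element $g$ induces an involution of $M/h$ whose fixed set consists of $\bar T$ and finitely many points. Arnold's congruence \cite{Arnold} says that $v\cdot gv\equiv v\cdot\bar T\pmod2$ for all $v\in H^2(M/h;\ZZ)$. The same congruence holds for $\bar T'$, so $\bar T\equiv\bar T'$ modulo $2\Pic(Z_0)$. By (ii), the symmetric difference of $T$ and $T'$ is empty or all of $F$. The latter is excluded by \eqref{eq:four}.

\smallskip\noindent\emph{Case 4: $n=8$ or $9$.}
By \eqref{eq:table},
\[
N_2=N_3=2k+1,\ \ N_4=2k+2\quad(n=8);\qquad N_2=N_3=N_4=2k+1,\ \ N_5=2k\quad(n=9).
\]
If $k=0$, the possible rotation numbers are $\pm2,\pm3,4$ for $n=8$ and $\pm2,\pm3$ for $n=9$. These are distinguished by their reductions modulo $4$ and $3$, which agree by Cases 3 and 1.

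Suppose $k\geq1$. Let $\mu_d$ be the multiplicity of a primitive $d$-th root of unity as an eigenvalue of $g$ on $\Lambda$. The discriminant group of $\Lambda^g$ is isomorphic to that of its orthogonal complement $K$, and $g$ acts trivially on it. So it is a quotient of $K^*/(1-g)K^*$, which has order $p^{\sum_{d>1}\mu_d}$. In particular, $\ell(\Lambda^g)\leq\sum_{d>1}\mu_d$.

Let $n=8$. There are $k$, $2k+1$, $k+1$ spheres with rotation numbers $0$, $\pm2$, $4$, all fixed by $h$. By \eqref{eq:k}, $4k+2\leq k(h)=12-4\mu_8$, so $k=\mu_8=1$ and $k(h)=8$. Then $k(g^2)\geq3$, with equality by \eqref{eq:four}. Thus $e(M^g)=12$ and $e(M^{g^2})=16$, which gives $(\mu_1,\mu_2,\mu_4)=(13,3,1)$. Hence $\Lambda^g$ has rank $13$ and $\ell(\Lambda^g)\leq5$. By Lemmas \ref{lem:nikulin}(a) and \ref{lem:seed}, $\Delta^g$ contains a diagram $E_6$. Its branch vertex $C_0$ is the unique fixed sphere on both sides. Another invariant sphere has rotation number $\pm1$ exactly when it meets $C_0$. The remaining values are distinguished modulo $4$.

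Let $n=9$. There are $k$ and $2k+1$ spheres with rotation numbers $0$ and $\pm3$. By \eqref{eq:k}, $3k+1\leq k(h)=7-3\mu_9$, so $k=\mu_9=1$. Then $e(M^g)=12$ and $(\mu_1,\mu_3)=(12,2)$. Hence $\Lambda^g$ has rank $12$ and $\ell(\Lambda^g)\leq3$, and $\Delta^g$ contains a diagram $E_8$. As before, its branch vertex detects the rotation numbers $0$ and $\pm1$. The outer pole $x$ of its longest leg has weights $(5,5)$, and it is the only such point because $N_5=2$. So $D\in\Delta^g$ has rotation number $\pm4$ exactly when $w_x(D)\neq0$. By \eqref{eq:transport}, applied along that leg, $w_x(D)$ is the same on both sides. The values $\pm2$ and $\pm3$ are distinguished modulo $3$.
\end{proof}

\subsection{Comparison of the singularities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $b_1(M)>0$. The two types in Theorem \ref{thm:torus} are realized by the quotient of $(\CC/\ZZ[e^{2\pi i/3}])^2$ by the scalar $e^{2\pi i/3}$, and by the quotient of the Jacobian of $y^2=x^5+1$ by its automorphism of order $5$. The Betti numbers agree, since $b_1=0$ and $\eorb=0$ on both sides.

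Now let $M$ be a homology K3 surface. Take $M'\to Y'$ from Section \ref{sec:lattice}, with an invariant K\"ahler form in the class $\kappa$, and put $S=Y'/G$. Both $X$ and $S$ have $b_1=0$ and $b_2=\dim V^G$. If $G=1$, we are done.

Suppose that $G$ is generated by an involution $h$ acting freely on $M$. Then $\Lambda^h$ is the pullback of the unimodular lattice of $M/h$, so it has rank $10$ and discriminant group $(\ZZ/2)^{10}$. By Arnold's congruence, $v\cdot hv$ is even for all $v\in\Lambda$. A holomorphic involution with these invariants that negates the $2$-form is free \cite[Theorem 4.2.2]{Nikulin83}. The singular points of $Y$ and of $Y'$ are therefore exchanged in pairs, and $S$ is as required.

In all other cases $G$ has a fixed point on $M$. Since the singularities of $X$ are isolated, every fixed surface in $M$ is an exceptional sphere. Hence both actions have genus zero, by Lemma \ref{lem:prime}.

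Let $y\in\Sing(Y)$ have isotropy group $H\subset\mathrm{SU}(2)$ and stabilizer $\langle g\rangle\neq1$ in $G$. The isotropy group of its image in $X$ is generated by $H$ and a lift of $g$ to the normalizer $N(H)\subset\mathrm U(2)$, of determinant $\chi(g)$. The same holds at the corresponding point $y'\in Y'$, and $g$ acts in the same way on the two Dynkin diagrams. We claim that the two lifts are conjugate in $N(H)/H$.

In types $D$ and $E$, an element of $N(H)/H$ is determined by its determinant and its action on the diagram. In type $A_l$, $l\geq2$, the lifts reversing the chain are antidiagonal, and those with a given determinant are conjugate under diagonal matrices. It remains to consider type $A_l$ when $g$ preserves every curve. The lift may then be taken diagonal. Modulo $H$, it is determined by $\chi(g)$ and the tangent weight $t$ at the outer pole of the first curve. The curves have rotation numbers $\pm t,\pm(t+1),\dots$, and these agree for $y$ and $y'$ by Proposition \ref{prop:rotation}. For $l\geq2$, the first two determine $t$. For $l=1$, exchanging the coordinates changes the sign of $t$. This proves the claim.

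Consequently, each $g$ has the same fixed-point data on the exceptional sets of $M$ and $M'$. By Lemma \ref{lem:weights}, it also has the same data on their complements. In particular, it fixes no curve in $Y'$, and it has the same number of fixed points with given weights on the smooth loci of $Y$ and $Y'$. By downward induction on the subgroups of $G$, the two smooth loci have the same number of points with given stabilizer and weights. Thus $X$ and $S$ have the same singularity type. As $G$ acts freely on $Y'$ outside a finite set, $K_S$ is numerically trivial.
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{prop:example}}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first prove the restrictions. They hold for manifolds and for the orbifolds in Theorem \ref{thm:torus}, so let $M$ be a homology K3 surface. Either $|G|\leq2$ or the action has genus zero. Since $r(X)$ divides $|G|$, Corollary \ref{cor:orders} gives $r(X)\in\mathcal I$.

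A complex K3 surface contains at most $16$ disjoint smooth rational curves \cite{Nikulin75}, so $|\Sing(Y)|\leq16$ by Theorem \ref{thm:lattice}. An involution in $G$ has weights $(0,1)$ at every fixed point, so it fixes no smooth point of $Y$. This gives $|\Sing(X)|\leq16$ when $|G|$ is a power of $2$.

Otherwise $|G|$ has exactly one odd prime divisor $p$. Let $h\in G$ have order $p$. Every singular point of $X$ is the image of a fixed point of $h$ or of a free $\langle h\rangle$-orbit in $\Sing(Y)$. The number of fixed points in $Y$ is at most the number of components of $M^h$, which is $24-pa-k(h)$. Each free orbit contributes a negative direction to the $\chi(h)$-eigenspace of $h$ on $\Lambda_\CC$. That space has dimension $a$ and contains a positive direction, so there are at most $a-1$ such orbits. Hence
\[
|\Sing(X)|\leq23-(p-1)a-k(h).
\]
This is at most $13$ for $p\geq11$. For $p=3,5,7$, it equals $16-a$, $19-3a$, $20-5a$ by \eqref{eq:k}, and so it is at most $16$.

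An isotropy group of $X$ has order $n|H|$, where $H$ is an isotropy group of $Y$ and $n\in\mathcal I$ is the order of the stabilizer in $G$. Since $\rank R\leq19$, we have $|H|\leq68$ unless $H$ is of type $E_8$, and $68\cdot19<1560$. In type $E_8$, all eight curves are invariant under the stabilizer. This excludes $n=17,19$, for which the invariant lattice has rank at most $6$. It also excludes even $n$: the involution would fix the branch vertex, and the outer pole of the shortest leg would lie on a non-exceptional fixed surface. Thus $n|H|\leq13\cdot120=1560$.

We turn to the examples. A projective Kummer surface has $16$ singular points. Consider next the following elliptic K3 surfaces and automorphisms $g$ of order $n$, where $\zeta=e^{2\pi i/n}$. The last three are due to Kond\=o \cite{Kondo}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
n&\text{surface}&g(x,y,t)\\ \hline
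8,9,10,11&y^2=x^3+x^2+t^n&(x,y,\zeta t)\\
6&y^2=x((x+1)^2-t^6)&(x,y,\zeta t)\\
14&y^2=x((x+1)^2-t^7)&(x,-y,\zeta^2t)\\
13&y^2=x^3+t^5x+t&(\zeta^5x,\zeta y,\zeta^2t)\\
17&y^2=x^3+t^7x+t^2&(\zeta^7x,\zeta^2y,\zeta^2t)\\
19&y^2=x^3+t^7x+t&(\zeta^7x,\zeta y,\zeta^2t)
\end{array}
\]
Each group $\langle g\rangle$ acts faithfully on $dx\wedge dt/y$ and has a fixed point, and the fibers over $0$ and $\infty$ are singular. A curve fixed by a nontrivial element lies in one of these two fibers, except for the involution $y\mapsto-y$ when $n=14$. Outside the singular fibers, that involution fixes two sections and the rational curve $(x+1)^2=t^7$. So all these actions have genus zero.

If $n$ is a prime power, the curves fixed by nontrivial elements are disjoint. If $n=2q$ with $q$ an odd prime, they can meet only at points with weights $(q,q+1)$, in the normalization of Section \ref{sec:main}. A curve fixed by the involution contains at most one such point, and any other fixed curve contains at most two. So the fixed curves form chains of length at most $3$. In all cases we can contract them to rational double points. The quotient by a subgroup of order $d$ then has isolated singularities, numerically trivial canonical divisor, and global index $d$. This realizes every element of $\mathcal I$.

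For $n=13$, the fibers over $0$ and $\infty$ have types $\mathrm{II}$ and $\mathrm{III}^*$. The only fixed curve is the branch vertex of the latter, since its other components have rotation numbers $\pm1,\pm2,\pm3$. That fiber and the zero section contain an invariant diagram $E_8$ with the same branch vertex. Contracting this diagram and dividing by $g$ gives an isotropy group of order $1560$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
The weighted projective plane $P=\mathbb P(1,1,3s)$ has
\[
K_P^2=\frac{(3s+2)^2}{3s},\qquad \eorb(P)=2+\frac1{3s}.
\]
Let $f:S\to P$ be a weighted blow-up, with weights $(2,3)$, at $s$ distinct smooth points. Each exceptional curve $E_i$ has square $-1/6$ and contains two singular points, of orders $2$ and $3$. We have $K_S=f^*K_P+4\sum E_i$. Each blow-up thus changes $K^2$ by $-8/3$ and $\eorb$ by $1-\frac12-\frac23=-\frac16$. This gives the stated value of $\eorb(S)$, and
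\[
K_S^2=\frac s3+4+\frac4{3s}>0.
\]
For small rational $\epsilon>0$, the class $-f^*K_P-\epsilon\sum E_i$ is ample, so it contains an orbifold K\"ahler form $\omega$. Then $K_S\cdot[\omega]=-K_P^2+2s\epsilon/3<0$.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[Arn71]{Arnold}
V.~I. Arnold.
\newblock Distribution of ovals of the real plane of algebraic curves, of involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued quadratic forms.
\newblock {\em Funct. Anal. Appl.}, 5:169--176, 1971.

\bibitem[AS15]{AS}
M.~Artebani and A.~Sarti.
\newblock Symmetries of order four on K3 surfaces.
\newblock {\em J. Math. Soc. Japan}, 67:503--533, 2015.

\bibitem[AST11]{AST}
M.~Artebani, A.~Sarti, and S.~Taki.
\newblock K3 surfaces with non-symplectic automorphisms of prime order.
\newblock {\em Math. Z.}, 268:507--533, 2011.

\bibitem[Bar26]{Baraglia}
D.~Baraglia.
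\newblock Cyclic group actions on K3 surfaces and almost complex structures, 2026.
\newblock arXiv:2611.22154.

\bibitem[Bau08]{Bauer}
S.~Bauer.
\newblock Almost complex 4-manifolds with vanishing first Chern class.
\newblock {\em J. Differential Geom.}, 79:25--32, 2008.

\bibitem[BH23]{BH}
S.~Brandhorst and T.~Hofmann.
\newblock Finite subgroups of automorphisms of K3 surfaces.
\newblock {\em Forum Math. Sigma}, 11:e54, 2023.

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Springer, second edition, 2004.

\bibitem[Bla95]{Blache}
R.~Blache.
\newblock The structure of l.c.\ surfaces of Kodaira dimension zero. I.
\newblock {\em J. Algebraic Geom.}, 4:137--179, 1995.

\bibitem[Bou02]{Bourbaki}
N.~Bourbaki.
\newblock {\em Lie groups and Lie algebras. Chapters 4--6}.
\newblock Springer, 2002.

\bibitem[Che06]{Chen06}
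W.~Chen.
\newblock Smooth $s$-cobordisms of elliptic 3-manifolds.
\newblock {\em J. Differential Geom.}, 73:413--490, 2006.

\bibitem[Che18]{Chen18}
W.~Chen.
\newblock Resolving symplectic orbifolds with applications to finite group actions.
\newblock {\em J. G\"okova Geom. Topol.}, 12:1--39, 2018.

\bibitem[Che20]{Chen20}
W.~Chen.
\newblock On a class of symplectic 4-orbifolds with vanishing canonical class.
\newblock {\em J. G\"okova Geom. Topol.}, 14:55--90, 2020.

\bibitem[CK11]{CK}
W.~Chen and S.~Kwasik.
\newblock Symmetric symplectic homotopy K3 surfaces.
\newblock {\em J. Topol.}, 4:406--430, 2011.

\bibitem[Edm89]{Edmonds}
A.~L. Edmonds.
\newblock Aspects of group actions on four-manifolds.
\newblock {\em Topology Appl.}, 31:109--124, 1989.

\bibitem[ETW26]{ETW}
L.~Esser, B.~Totaro, and C.~Wang.
\newblock Calabi--Yau varieties of large index.
\newblock {\em Algebr. Geom.}, 13:639--666, 2026.

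\bibitem[JP26a]{JP}
W.~Jo and J.~Park.
\newblock Topology of symplectic 4-orbifolds with vanishing canonical class, 2026.
\newblock arXiv:2611.36363.

\bibitem[JP26b]{JP2}
W.~Jo and J.~Park.
\newblock Symplectic $\mathbb Q$-homology projective planes with rational double points, 2026.
\newblock arXiv:2611.36352.

\bibitem[Kaw81]{Kawasaki}
T.~Kawasaki.
\newblock The index of elliptic operators over $V$-manifolds.
\newblock {\em Nagoya Math. J.}, 84:135--157, 1981.

\bibitem[KM94]{KM}
P.~B. Kronheimer and T.~S. Mrowka.
\newblock The genus of embedded surfaces in the projective plane.
\newblock {\em Math. Res. Lett.}, 1:797--808, 1994.

\bibitem[Kon92]{Kondo}
S.~Kond\=o.
\newblock Automorphisms of algebraic K3 surfaces which act trivially on Picard groups.
\newblock {\em J. Math. Soc. Japan}, 44:75--98, 1992.

\bibitem[Kos10]{Kostant}
B.~Kostant.
\newblock Root systems for Levi factors and Borel--de Siebenthal theory.
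\newblock In {\em Symmetry and spaces}, Progr. Math. 278, pages 129--152. Birkh\"auser, 2010.

\bibitem[KT87]{KT}
R.~Kobayashi and A.~N. Todorov.
\newblock Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics.
\newblock {\em Tohoku Math. J.}, 39:341--363, 1987.

\bibitem[Li06]{Li}
T.-J. Li.
\newblock Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero.
\newblock {\em Int. Math. Res. Not.}, Art. ID 37385, 2006.

\bibitem[Nik75]{Nikulin75}
V.~V. Nikulin.
\newblock On Kummer surfaces.
\newblock {\em Math. USSR Izv.}, 9:261--275, 1975.

\bibitem[Nik80]{Nikulin79}
V.~V. Nikulin.
\newblock Integral symmetric bilinear forms and some of their applications.
\newblock {\em Math. USSR Izv.}, 14:103--167, 1980.

\bibitem[Nik83]{Nikulin83}
V.~V. Nikulin.
\newblock Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections.
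\newblock {\em J. Soviet Math.}, 22:1401--1475, 1983.

\bibitem[Oka81]{Okada}
T.~Okada.
\newblock On an extension of a theorem of S.~Chowla.
\newblock {\em Acta Arith.}, 38:341--345, 1981.

\bibitem[RLYG12]{RLYG}
M.~Reeder, P.~Levy, J.-K. Yu, and B.~H. Gross.
\newblock Gradings of positive rank on simple Lie algebras.
\newblock {\em Transform. Groups}, 17:1123--1190, 2012.

\bibitem[Tau95]{Taubes95}
C.~H. Taubes.
\newblock More constraints on symplectic forms from Seiberg--Witten invariants.
\newblock {\em Math. Res. Lett.}, 2:9--13, 1995.

\bibitem[Tau96]{Taubes96}
C.~H. Taubes.
\newblock $\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves.
\newblock {\em J. Amer. Math. Soc.}, 9:845--918, 1996.

\bibitem[Vin75]{Vinberg}
E.~B. Vinberg.
\newblock Some arithmetical discrete groups in Loba\v cevski\u\i\ spaces.
\newblock In {\em Discrete subgroups of Lie groups and applications to moduli}, pages 323--348. Oxford Univ. Press, 1975.

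\bibitem[Zha91]{Zhang}
D.-Q. Zhang.
\newblock Logarithmic Enriques surfaces.
\newblock {\em J. Math. Kyoto Univ.}, 31:419--466, 1991.

\end{thebibliography}

\end{document}
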